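\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{algorithm, algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Lap}{Lap}

\title{Unavoidable Privacy Breaches on Adaptive Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A streaming algorithm can be \emph{differentially private} on every fixed input stream, and still leak a record when its inputs are chosen in response to its outputs. Bun, Gaboardi and Wagaman asked whether there is a problem for which this happens to \emph{every} accurate algorithm. We show that there is. Our problem can be solved on fixed streams of length $T$ with $(\eps,\delta)$-privacy, for any constant $\eps$ and any inverse polynomial $\delta$. Yet against any algorithm that is accurate on fixed streams, an adaptive adversary identifies a victim's record among $T^{\Omega(1)}$ candidates. The separation persists for negligible $\delta$, with fewer candidates. We also show that no problem can force a much larger breach: every algorithm that is $(\eps,\delta)$-private on fixed streams can be made $(O(\eps+\log T),\,\mathrm{poly}(T,e^\eps)\,\delta)$-private on adaptive streams, while barely changing its behavior on fixed ones. The $\log T$ term is optimal. A second transformation achieves arbitrarily strong adaptive privacy, with a polylogarithmic loss in $\eps$ and the optimal loss in $\log(1/\delta)$.
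\end{abstract}

\section{Introduction}
Imagine a health agency that receives patient reports one at a time, and updates a public dashboard after each of them. Before launch, the agency proves that the dashboard is private and accurate on every sequence of reports that is fixed in advance. After launch, the reports are no longer fixed in advance. People read the dashboard and react to it, and an attacker may file reports of her own, designed around what she has seen, in order to learn about someone else. The agency can accept that such an attack spoils the statistics. It cannot accept that the attack exposes a patient. Can it always patch the dashboard so that it works as before in ordinary use, and fails safely under attack?

This is a question about \emph{differential privacy under continual observation}~\cite{DNPR10,CSS11}. A mechanism reads $T$ inputs, and produces an output after each one. It is \emph{obliviously} private if changing one entry of a fixed stream has little effect on the distribution of its outputs. It is \emph{adaptively} private if this remains true when an adversary picks each input after seeing the earlier outputs. Formal definitions appear in Section~\ref{sec:prelims}. Denisov et al.~\cite{DMRST22} showed that the two notions coincide for $(\eps,0)$-privacy, and differ for $(\eps,\delta)$-privacy. In a simplified form of their example, given in~\cite{BGW26}, a mechanism publishes a long random string, and reveals its data if that string ever comes back as an input.

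That mechanism is easy to patch. Its trap is almost never sprung by a fixed stream, so removing the trap costs almost nothing in accuracy. Bun, Gaboardi and Wagaman~\cite[Section 1.3]{BGW26} asked whether there are problems for which no patch exists:
\begin{quote}
``Is there some problem $\mathcal{P}$ such that every algorithm $\mathcal{A}$ that is $(\eps,\delta)$-DP under oblivious continual observation and solves $\mathcal{P}$ accurately is blatantly nonprivate under adaptive continual observation?''
\end{quote}
We answer this question, and determine how large a breach a problem can force. Throughout, accuracy is required \emph{only on fixed streams}, and the mechanisms that we attack may fail with constant probability. In particular, they are free to shut down as soon as they notice anything suspicious.

\subsection{Our Results}
We describe the results informally here, treating the allowed failure probability as a constant.

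First, we show that the answer is yes (Theorem~\ref{thm:attack}). For any constants $\eps>0$ and $C$, there is a problem with an accurate and obliviously $(\eps,T^{-C})$-private solution, on which every accurate mechanism is broken by a single adaptive adversary. The adversary prepares $T^{\Omega(1)}$ candidates for one record, of which the mechanism receives one. If the mechanism is accurate with probability $1-\beta$, the adversary names the right candidate with probability $1-\beta-o(1)$. The same holds for a negligible $\delta$, with a number of candidates that still tends to infinity. The success probability is essentially optimal, since a mechanism may stay silent with probability close to $\beta$.

Second, we show that a breach of $\Theta(\log T)$ bits of a record is the largest that can be forced (Theorem~\ref{thm:halting}). Every obliviously $(\eps,\delta)$-private mechanism can be turned into an adaptively $(\eps',\delta')$-private mechanism with
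\[ \eps' = 3\eps+O(\log T), \qquad \delta' = O(T^2e^{2\eps})\,\delta, \]
whose output distribution on each fixed stream is close to the original one. So if ``blatantly nonprivate'' is taken to mean that records of high entropy are revealed in full, then the answer to the question is no, for constant $\eps$ and $\delta=o(T^{-2})$.

Third, we give a transformation that reaches any target $\eps'\le 1$ and $\delta'\le 1/T$ (Theorem~\ref{thm:experts}). It is enough to start from an obliviously private mechanism with
\[ \eps = \Theta\left(\frac{\eps'^3}{\log^3(1/\delta')}\right), \qquad \log\frac1\delta = \Theta\left(\frac{\log T\cdot\log(1/\delta')}{\eps'}\right). \]
We prove that this requirement on $\log(1/\delta)$ is optimal up to a constant factor, even when $\eps$ is polynomially small in $T$ (Theorem~\ref{thm:shared}). Both transformations are information theoretic: they use the exact output probabilities of the original mechanism, and we do not claim that they are efficient.

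\subsection{Our Techniques}
An attack that merely feeds the mechanism an unusual stream proves nothing, since the mechanism can stop. We instead build a stream with many innocent explanations. It contains $2^K$ suspect records, and replacing \emph{any one} of them by a random record makes the stream look uniformly random. Accuracy dictates what the mechanism must do on each of these $2^K$ neighboring streams. Privacy asks it to imitate all of them at once. We place the suspects at the leaves of a binary tree, and reveal the path to the victim one step at a time. In each round, the two halves of the remaining suspects call for opposite answers, and the mechanism must answer before it learns which half contains the victim. It therefore does no better than guessing, whereas on the victim's neighboring stream it must do noticeably better. To hide the tree we use sums of random vectors: a sum is uniform as soon as one of its terms is unknown.

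Our transformations check, as the stream arrives, whether the outputs so far would have been about as likely had a few inputs been erased. On a fixed stream these checks pass with high probability. The first transformation stops when a check fails. It hides the decision to stop with a random threshold and a small rate of spontaneous stopping, which is the source of the $\log T$ term. To obtain a small $\eps'$ we must tolerate a few failed checks. The second transformation does this by treating each way of erasing a few inputs as an \emph{expert}, and following a weighted mixture of the experts that still pass their checks. Its privacy loss is bounded in the same way as the regret of an online learner.

\subsection{Related Work}
Differential privacy is due to Dwork et al.~\cite{DMNS06}, and the continual observation model to~\cite{DNPR10,CSS11}. Adaptive inputs arise implicitly in private online learning~\cite{TS13}, and were formalized by Jain et al.~\cite{JRSS23}. Denisov et al.~\cite{DMRST22} showed that oblivious privacy implies adaptive privacy for $(\eps,0)$-private mechanisms and for Gaussian matrix mechanisms. Our transformations apply to arbitrary mechanisms, but they modify the mechanism and lose in the parameters.

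The closest work is that of Bun, Gaboardi and Wagaman~\cite{BGW26}. Building on~\cite{BSU17}, they gave a problem on which no adaptively private mechanism stays accurate \emph{on adaptive streams}. Their problem has an $(\eps,0)$-private solution on fixed streams, which loses its accuracy under attack but keeps its privacy. In our problems it is privacy that cannot be kept. A separation between oblivious and adaptive streaming in terms of memory was given in~\cite{KMNS21}.

Several of our tools come from earlier work. Privately testing stability before answering goes back to Dwork and Lei~\cite{DL09}. Testing it only on subsets of the data, and searching for a large stable subset, was developed for static databases by Kohli and Laskowski~\cite{KL23}, Ghazi et al.~\cite{GKKMMZ23}, and Linder et al.~\cite{LRSS25}. The additional difficulty on a stream is that a subset which is stable now may become unstable later. Stopping when a privacy budget is exhausted is the idea behind privacy filters~\cite{RRUV16}, and the use of subsampling to turn a one-sided privacy guarantee into a two-sided one appears in~\cite{GKKMS24}. Our mixture is a variant of the specialists algorithm of~\cite{FSSW97}. The tree in our attack is the one from Littlestone's lower bound for online learning~\cite{Lit88}, and our queries are stable for the same reason as min-wise hashing~\cite{Bro97}.

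\section{Preliminaries}
\label{sec:prelims}
A \emph{mechanism} $M$ with horizon $T\ge2$ is a randomized algorithm which, at each step $t\in[T]$, reads an input $x_t\in\cX$ and writes an output $y_t\in\cY$. The alphabets are countable. For a sequence $y$ of $t\le T$ outputs, we write $P_x(y)$ for the probability that the first $t$ outputs of $M$ on the fixed stream $x$ are $y$. It depends only on $x_1,\ldots,x_t$. We write $P_x(v\mid y)=P_x(yv)/P_x(y)$ for the distribution of the next output, and $P_x(E)$ for the probability of a set $E$ of complete output sequences.

Two streams are \emph{neighbors} if they differ in at most one position. We fix an arbitrary symbol $\bot\in\cX$. For $I\subseteq[T]$, the stream $x^{-I}$ is obtained by \emph{erasing} the positions in $I$, that is, replacing them by $\bot$. We abbreviate $x^{-\{i\}}$ to $x^{-i}$.

A \emph{problem} specifies, for each input stream, which output sequences are correct.

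\begin{definition}
A mechanism is \emph{$\beta$-accurate} for a problem if on every fixed stream, its output sequence is correct with probability at least $1-\beta$. A mechanism $M'$ is \emph{$\beta$-faithful} to $M$ if on every fixed stream, the output sequences of $M'$ and $M$ are within total variation distance $\beta$.
\end{definition}

If $M$ is $\beta_0$-accurate for a problem and $M'$ is $\beta$-faithful to $M$, then $M'$ is $(\beta_0+\beta)$-accurate for it. We allow $M'$ to \emph{halt}, which means that it writes a special symbol at the current step and at all later steps.

\subsection{Differential Privacy}
Two random variables $U,U'$ are \emph{$(\eps,\delta)$-close} if $\Pr[U\in E]\le e^\eps\Pr[U'\in E]+\delta$ for every event $E$, and the same holds with $U$ and $U'$ exchanged.

\begin{definition}[\cite{DNPR10,CSS11}]
A mechanism is \emph{obliviously $(\eps,\delta)$-private} if its output sequences on any two fixed neighboring streams are $(\eps,\delta)$-close.
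\end{definition}

\begin{definition}[\cite{JRSS23}]
In the \emph{privacy game}, an adversary chooses each input after seeing all earlier outputs. At one step of its choice, it submits two inputs instead of one. The mechanism receives the first of them in the left game, and the second in the right game. A mechanism is \emph{adaptively $(\eps,\delta)$-private} if for every adversary, the adversary's views (its coins and the outputs) in the two games are $(\eps,\delta)$-close.
\end{definition}

To prove adaptive privacy, we may fix the adversary's coins. A \emph{transcript} $\tau$, meaning a complete output sequence, then determines neighboring streams $x(\tau)$ and $x'(\tau)$, which are the inputs sent in the left and right games. By induction on the steps, a setting of the mechanism's coins produces $\tau$ in the left game if and only if it produces $\tau$ on the fixed stream $x(\tau)$, and likewise on the right. We can therefore compute the probability of any single transcript as if the stream were fixed.

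Applying oblivious $(\eps,\delta)$-privacy repeatedly gives \emph{group privacy}: if $x$ and $u$ differ in at most $d$ positions, then
\begin{equation}
\label{eq:group}
P_x(E)\le e^{d\eps}\,(P_u(E)+d\delta).
\end{equation}

We write $\Lap(b)$ for the Laplace distribution with scale $b$, so that $\Pr[|\Lap(b)|\ge z]=e^{-z/b}$. Adding $\Lap(1/\eps)$ to a quantity that changes by at most $1$ between neighbors is $(\eps,0)$-private~\cite{DMNS06}. We also use the sparse vector technique.

\begin{theorem}[See {\cite[Theorem 3.23]{DR14}}]
\label{thm:svt}
Let $\rho\sim\Lap(2/\lambda)$ and $\nu_1,\ldots,\nu_T\sim\Lap(4/\lambda)$ be independent, and fix a threshold $h$. For a sequence $D$ of $T$ reals, let $t(D)$ be the first $t$ with $D_t+\nu_t\ge h+\rho$, or $\infty$ if there is none. If $|D_t-D'_t|\le1$ for all $t$, then $t(D)$ and $t(D')$ are $(\lambda,0)$-close.
\end{theorem}

\subsection{Probabilistic Tools}
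\begin{theorem}[Hoeffding's inequality]
If $X$ is a sum of $K$ independent $\{0,1\}$-valued random variables, then each of the events $X\ge\EE[X]+\eta K$ and $X\le\EE[X]-\eta K$ has probability at most $e^{-2\eta^2K}$.
\end{theorem}

The next lemma is the usual passage from $(\eps,\delta)$-privacy to a bound on likelihood ratios (see~\cite{KS14}), applied to all prefixes at once.

\begin{lemma}
\label{lem:prefix}
Let $M$ be obliviously $(\eps,\delta)$-private, let $u,u'$ be neighbors, and let $A>e^\eps$. Let $E$ be the set of output sequences that have a prefix $y$ with $P_u(y)>A\,P_{u'}(y)$. Then
\[ P_{u'}(E)\le P_u(E)\le\frac{\delta}{1-e^\eps/A}. \]
\end{lemma}
\begin{proof}
Partition $E$ according to the shortest such prefix. Summing over these prefixes gives $P_{u'}(E)\le P_u(E)/A$. Privacy then gives $P_u(E)\le (e^\eps/A)P_u(E)+\delta$.
\end{proof}

\section{Problems That Force a Breach}
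This section contains two lower bounds. The first answers the question of~\cite{BGW26}. The second, which is simpler, shows how small $\delta$ must be before strong adaptive privacy becomes possible. In both problems, different steps expect different kinds of inputs and outputs. A symbol of the wrong kind is read as a fixed default symbol of the right kind.

\subsection{A Lower Bound via Hidden Subset Sums}
\label{sec:attack}

\begin{theorem}
\label{thm:attack}
Let $K$ and $n\ge2^{10K}$ be positive integers, let $0<\eta\le1/10$, and suppose that $G=\lfloor e^{\eta^2K}\rfloor\ge2$. There is a problem with horizon $T=1+n+GK\le2n$, whose inputs and outputs have $\mathrm{poly}(T)$ bits, such that the following hold.
\begin{enumerate}
\item There is a $(1/G)$-accurate mechanism that is obliviously $(10\eta c,\,n^{-c/2})$-private for every integer $c\ge1$.
\item There is an adaptive adversary which, at one step, submits $G$ candidate inputs $\xi_1,\ldots,\xi_G$, and which has the following guarantee. For every $\beta$-accurate mechanism and every $s\in[G]$, if the mechanism receives $\xi_s$, then the adversary outputs $s$ with probability at least $1-\beta-2/G^2$.
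\item If a $(1/3)$-accurate mechanism is adaptively $(\eps',1/3)$-private, then $e^{\eps'}\ge G^2/3-1$.
\end{enumerate}
\end{theorem}

To obtain the results stated in the introduction, fix $\eps\in(0,1]$, and take $K=\lfloor\frac1{10}\log_2n\rfloor$ and $\eta=\eps/(10c)$. For a constant integer $C$, the choice $c=4C$ gives oblivious $(\eps,T^{-C})$-privacy with $G=T^{\Omega(1)}$, and so $\eps'=\Omega(\log T)$. The choice $c=\lceil K^{1/4}\rceil$ gives a negligible $\delta=\exp(-\Omega(\log^{5/4}T))$ with $G=\exp(\Omega(\sqrt{\log T}))$.

We now define the problem. For each \emph{level} $k\in[K]$, let
\[ m_k=2^{K-k},\qquad N_k=\binom{n}{m_k}, \]
and let $V_k$ be a vector space over $\FF_2$ with $nN_k\le|V_k|<2nN_k$. A \emph{record} is an element of $V_1\times\cdots\times V_K$. In this subsection, $x=(x_1,\ldots,x_n)$ denotes a database of $n$ records, and $x_{i,k}$ is the $k$'th component of record $i$.

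A \emph{query} $Q$ of level $k$ consists of \emph{offsets} $o_1,\ldots,o_n\in V_k$ and a table of \emph{targets} $h_{\ell,b}\in V_k$, with rows $\ell\in[n^2]$ and columns $b\in\{0,1\}$. The queries of level $k$ form a vector space over $\FF_2$. Given $x$ and $Q$, define
\[ a_x(H)=\sum_{i\in H}(x_{i,k}+o_i),\qquad \Sigma_x=\{a_x(H): H\subseteq[n],\ |H|=m_k\}. \]
A target is a \emph{hit} on $x$ if it lies in $\Sigma_x$. Reading the table row by row, let $f(x,Q)\in\{0,1\}$ be the column of the first hit, or $0$ if there is no hit.

\begin{definition}[The First Hit problem]
At the first step the input is ignored, and the mechanism outputs a \emph{mask} $r_{g,k}$, which is a query of level $k$, for each $g\in[G]$ and $k\in[K]$. The next $n$ inputs are the records of a database $x$, and the outputs at these steps are ignored. Then come $G$ \emph{blocks} of $K$ steps. At step $k$ of block $g$, the mechanism reads a query $z_{g,k}$ of level $k$ and outputs a bit $y_{g,k}$. The output sequence is correct if in every block $g$,
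\[ y_{g,k}=f(x,\,z_{g,k}+r_{g,k})\quad\text{for at least $(1/2+\eta)K$ values of $k$.} \]
\end{definition}

Note that $GK\le Ke^{K/100}\le2^K$, so $T\le 2n$. Also, an element of $V_k$ has $O(m_k\log n)$ bits, so all symbols have $\mathrm{poly}(T)$ bits.

We need two facts about a uniformly random query of level $k$. Both use the following estimate. For any fixed $x$, the vectors $x_{i,k}+o_i$ are independent and uniform, so two distinct sets have the same sum with probability $1/|V_k|$. Since $N_k-|\Sigma_x|$ is at most the number of such pairs of sets,
\begin{equation}
\label{eq:distinct}
\EE\left[1-\frac{|\Sigma_x|}{N_k}\right]\le\frac{N_k}{2|V_k|}\le\frac1{2n},
\qquad\text{and hence}\qquad
\Pr\left[|\Sigma_x|<\frac{N_k}{2}\right]\le\frac1n.
\end{equation}

The first fact is that a single record rarely matters.

\begin{lemma}
\label{lem:stable}
Let $x,x'$ differ in one record, and let $Q$ be a uniform query of level $k$. Except with probability $5m_k/n$, the first hits on $x$ and on $x'$ are in the same position, or neither exists.
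\end{lemma}
\begin{proof}
Condition on the offsets. A given record lies in $m_kN_k/n$ sets of size $m_k$, so the symmetric difference of $\Sigma_x$ and $\Sigma_{x'}$ has size at most $2m_kN_k/n$. The first target in $\Sigma_x\cup\Sigma_{x'}$, if there is one, is uniform in this union. The conclusion fails only if it lies in the symmetric difference. When $|\Sigma_x|\ge N_k/2$, this has probability at most $4m_k/n$. Adding the probability in~\eqref{eq:distinct} proves the lemma.
\end{proof}

The second fact is that the first hit can be planted without being noticed.

\begin{lemma}
\label{lem:plant}
Fix $x$. Choose a query $Q$ of level $k$, a bit $b$, a set $H\subseteq[n]$ of size $m_k$, and a vector $v\in V_k$, uniformly and independently. If $Q$ has its first hit on $x$ in row $\ell$, form $Q'$ from $Q$ by setting $h_{\ell,b}=a_x(H)$ and $h_{\ell,1-b}=v$. If there is no hit, let $Q'=Q$. Then $(Q',b)$ is within total variation distance $5/n$ of $(Q,f(x,Q))$.
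\end{lemma}
\begin{proof}
Let $p=|\Sigma_x|/|V_k|$, so that $p\le1/n$. When $|\Sigma_x|\ge N_k/2$ we also have $p\ge1/(4n)$. By~\eqref{eq:distinct}, the probability that there is no hit is at most $1/n+(1-1/(4n))^{2n^2}\le2/n$.

Otherwise, condition on the offsets, on $\ell$, and on all the rows other than $\ell$. Let $\mu$ be the following distribution on a row and a bit: the bit is uniform, the target in that column is uniform in $\Sigma_x$, and the other target is uniform outside $\Sigma_x$.

Row $\ell$ of $Q$ is uniform among the rows with at least one hit. It has two hits with probability $p/(2-p)\le p$. Given that it has exactly one, this row and $f(x,Q)$ have distribution $\mu$. So they are within distance $p$ of $\mu$.

In $Q'$, the vector $v$ is within distance $p$ of uniform outside $\Sigma_x$. The sum $a_x(H)$ takes each value in $\Sigma_x$ with probability at least $1/N_k$, so it is within distance $1-|\Sigma_x|/N_k$ of uniform on $\Sigma_x$. So row $\ell$ of $Q'$ and the bit $b$ are within distance $p+1-|\Sigma_x|/N_k$ of $\mu$. Averaging and using~\eqref{eq:distinct}, the total distance is at most $2/n+2/n+1/(2n)\le5/n$.
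\end{proof}

The oblivious mechanism is randomized response with random masks.

\begin{proof}[Proof of Theorem~\ref{thm:attack}, part 1]
Choose the masks uniformly and independently. Answer each query with $f(x,z_{g,k}+r_{g,k})$ with probability $1/2+2\eta$, and with the other bit otherwise, independently across queries.

Consider two fixed neighboring streams, and condition on the masks. If at most $c$ of the values of $f$ differ between the streams, then the probability of any sequence of answers changes by a factor of at most $\left(\frac{1+4\eta}{1-4\eta}\right)^c\le e^{10\eta c}$. Changing the first input changes no value of $f$, and changing an input $z_{g,k}$ changes at most one. Suppose that a record is changed. The queries $z_{g,k}+r_{g,k}$ are independent and uniform, so the values of $f$ change independently. By Lemma~\ref{lem:stable}, the probabilities of these changes sum to at most $5GK\,2^{K-1}/n\le\frac52 4^K/n\le n^{-1/2}$. A union bound over sets of $c$ queries shows that $c$ or more values change with probability at most $n^{-c/2}$. This proves privacy.

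By Hoeffding's inequality, each block is incorrect with probability at most $e^{-2\eta^2K}\le1/G^2$. So the mechanism is $(1/G)$-accurate.
\end{proof}

The adversary is given in Algorithm~\ref{alg:attack}. Having seen the masks, it can pose any query $Q$ by sending $Q+r_{g,k}$. It uses block $g$ to test the guess $s=g$. A wrong guess produces queries that look uniform, which the mechanism must answer well. The right guess produces queries that cannot be answered well.

\begin{algorithm}[t]
\caption{The Halving Attack}
\label{alg:attack}
\begin{algorithmic}
\ENSURE A guess for the index $s$ of the candidate that the mechanism received.
\STATE Choose $j\in[n]$, records $x_i$ for $i\ne j$, and records $\xi_1,\ldots,\xi_G$, uniformly and independently.
\STATE Send $\bot$, and receive the masks $r_{g,k}$.
\STATE Send the records, submitting the candidates $\xi_1,\ldots,\xi_G$ for position $j$.
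\FOR{$g=1$ to $G$}
\STATE $x^g\gets$ the database with $\xi_g$ in position $j$.
\STATE Choose uniformly random disjoint sets $H_1,\ldots,H_K\subseteq[n]\setminus\{j\}$ with $|H_k|=m_k$.
\FOR{$k=1$ to $K$}
\STATE Choose a uniform bit $b_{g,k}$ and a uniform query $Q$ of level $k$.
\STATE $S_{b_{g,k}}\gets H_k$ \quad and \quad $S_{1-b_{g,k}}\gets\{j\}\cup H_{k+1}\cup\cdots\cup H_K$.
\IF{$Q$ has a hit on $x^g$}
\STATE In the row $\ell$ of the first hit, set $h_{\ell,0}\gets a_{x^g}(S_0)$ and $h_{\ell,1}\gets a_{x^g}(S_1)$.
\ENDIF
\STATE Let $Q_{g,k}$ be the resulting query. Send $Q_{g,k}+r_{g,k}$, and receive $y_{g,k}$.
\ENDFOR
\STATE Say that block $g$ \emph{passes} if $y_{g,k}=b_{g,k}$ for at least $(1/2+\eta)K$ values of $k$.
\ENDFOR
\RETURN the first block that does not pass (or $1$, if all of them pass).
\end{algorithmic}
\end{algorithm}

Fix $s$, and let $x=x^s$ be the database that the mechanism receives. It is uniform, and independent of $j$ and of the other candidates. We will only be concerned with the interaction up to the end of block $s$. Define the \emph{ideal experiment} by changing the blocks $g<s$ as follows: each $Q_{g,k}$ is an independent uniform query, and $b_{g,k}=f(x,Q_{g,k})$. Block $s$ is generated as in Algorithm~\ref{alg:attack}.

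\begin{lemma}
\label{lem:ideal}
The joint distributions of $x$, $j$, and all queries, bits $b_{g,k}$ and outputs up to the end of block $s$, in the real and ideal experiments, are within total variation distance $1/G^2$. If $s=1$ they are identical.
\end{lemma}
\begin{proof}
For $s=1$ there is nothing to change. In general, it suffices to compare the distributions of $x$, $j$ and $(Q_{g,k},b_{g,k})_{g<s,\,k\le K}$, since everything else is generated from these in the same way in both experiments. Condition on $x$ and $j$. The blocks $g<s$ are then independent, and we modify each of them in three stages.

First, we locate the row $\ell$ using hits on $x$ instead of $x^g$. By Lemma~\ref{lem:stable}, this changes the block with probability at most $\sum_k5m_k/n$. After this change, the $k$'th component of $\xi_g$ is used in just one place. It is a term of the target $a_{x^g}(S_{1-b_{g,k}})$, because $j\in S_{1-b_{g,k}}$. So this target is uniform, and independent of all the other choices. The other target is $a_{x^g}(H_k)=a_x(H_k)$, because $j\notin H_k$. We may therefore generate the first of these targets as a fresh uniform vector, with no reference to the sets.

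Second, we choose the sets $H_k$ independently and uniformly from the subsets of $[n]$ of size $m_k$. The original distribution is this one, conditioned on $\{j\},H_1,\ldots,H_K$ being disjoint. The sizes of these sets sum to $2^K$, so disjointness fails with probability at most $4^K/n$.

The $K$ steps of the block are now independent, and each is the experiment of Lemma~\ref{lem:plant}. Third, we replace each of them by its ideal version, at a total cost of $5K/n$.

Summing over the blocks, the distance is at most $G(5\cdot2^K+4^K+5K)/n\le11\cdot8^K/n$. Since $n\ge2^{10K}$, $K\ge2$ and $G\le2^K$, this is at most $1/G^2$.
\end{proof}

\begin{lemma}
\label{lem:pass}
In the ideal experiment with a $\beta$-accurate mechanism, all blocks $g<s$ pass with probability at least $1-\beta$, and block $s$ passes with probability at most $1/G^2$.
\end{lemma}
\begin{proof}
For $g<s$, the inputs $Q_{g,k}+r_{g,k}$ are uniform and independent, whatever the masks are. So the stream up to the end of block $s-1$ is independent of the mechanism's coins. It is thus a prefix of a stream that is drawn in advance, to which the accuracy guarantee applies. For these blocks, passing is the same as being correct. This proves the first claim.

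For the second claim, observe that everything the mechanism receives before block $s$ is independent of $j$. We may generate $j$ and the sets of block $s$ in another way. Choose a uniform injection $\pi:\{0,1\}^K\to[n]$, and an independent uniform string $\lambda\in\{0,1\}^K$. Let $j=\pi(\lambda)$. At step $k$, let $b_{s,k}=1-\lambda_k$, and for $b\in\{0,1\}$ let
\[ S_b=\{\pi(w): w\in\{0,1\}^K \text{ begins with }\lambda_1\cdots\lambda_{k-1}b\}. \]
Put $H_k=S_{1-\lambda_k}$. Then $S_{\lambda_k}=\{j\}\cup H_{k+1}\cup\cdots\cup H_K$. Given $\lambda$, the tuple $(\{j\},H_1,\ldots,H_K)$ is uniform among the disjoint tuples with the prescribed sizes. So this is exactly the distribution used in Algorithm~\ref{alg:attack}.

Since $x^s=x$, the query $Q_{s,k}$ is computed from $x$, the ordered pair $(S_0,S_1)$, and fresh randomness. Fix $\pi$ and all randomness other than $\lambda$, including the mechanism's coins. Then $y_{s,k}$ is a function of $\lambda_1,\ldots,\lambda_{k-1}$. It follows that the $K$ events $y_{s,k}=1-\lambda_k$ are independent, and each has probability $1/2$. By Hoeffding's inequality, block $s$ passes with probability at most $e^{-2\eta^2K}\le1/G^2$.
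\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:attack}, parts 2 and 3]
The adversary returns $s$ if all earlier blocks pass and block $s$ does not. By Lemmas~\ref{lem:ideal} and~\ref{lem:pass}, this has probability at least $1-\beta-2/G^2$.

For part 3, run the adversary in the privacy game, submitting the pair $\xi_1,\xi_2$. When $s=2$, block $1$ passes with probability at least $2/3-1/G^2$. When $s=1$, the real and ideal experiments coincide, so it passes with probability at most $1/G^2$. Privacy requires $2/3-1/G^2\le e^{\eps'}/G^2+1/3$.
\end{proof}

Both the oblivious mechanism and the adversary run in time $n^{O(2^K)}$, by enumerating subsets. For constant $\eps$ and $C$, a sufficiently large constant $K$ already gives success probability $0.99-\beta$, and then both run in polynomial time.

\subsection{A Lower Bound via Shared Values}
\label{sec:shared}
The attack above weakens as $\eps$ or $\delta$ becomes very small. Our second problem gives a less dramatic breach, but it does so with polynomially small $\eps$, and for a much wider range of $\delta$.

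Fix $n$ and $C$, and call a subset of $[n]$ of size $C$ a \emph{group}. The record in position $i$ is a table which assigns a value in $\{0,1\}^n$ to every group containing $i$. A database is \emph{consistent} if, for every group, all of its members assign it the same value.

\begin{definition}[The Shared Value problem]
The horizon is $T=n+2$, and the first and last inputs are ignored. At the first step the mechanism outputs a group $I$. It then reads $n$ records, and at the last step it outputs a value. If the database is consistent, this must be the value of $I$. Otherwise every output sequence is correct.
\end{definition}

\begin{theorem}
\label{thm:shared}
Let $n$ be sufficiently large, let $1\le C\le n^{1/8}$, and put $\eps=n^{-1/4}$ and $\delta=n^{-C/4}$. The Shared Value problem has a $\delta$-accurate, obliviously $(\eps,\delta)$-private mechanism. If a $(1/3)$-accurate mechanism for it is adaptively $(\eps',\delta')$-private with $2^{-n}\le\delta'\le1/T$, then
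\[ \eps'\ge\frac{\ln T\cdot\ln(1/\delta')}{9\ln(1/\delta)}. \]
\end{theorem}
\begin{proof}
Let $d(x)$ be the smallest size of a set $Z\subseteq[n]$ such that in every group, the members outside $Z$ agree on its value. Changing one record changes $d(x)$ by at most $1$. The mechanism outputs a uniform group $I$. At the last step, it outputs a default value if $d(x)+\Lap(1/\eps)>\sqrt n/16$. Otherwise it outputs the most common value of $I$ among the members of $I$. On a consistent database it errs with probability at most $e^{-\eps\sqrt n/16}\le\delta$.

Let $x,x'$ be neighbors. The outcome of the noisy test is $(\eps,0)$-private. If $d(x)>\sqrt n/8$, then on $x$ the test selects the default except with probability $\delta$, which gives the required inequality. Otherwise, adding the changed position to an optimal set for $x$ gives a set $Z$ of size at most $\sqrt n/4$ that works for both databases, and outside which they are equal. The most common values of $I$ in $x$ and $x'$ are then equal unless $|I\cap Z|\ge C/2$. This has probability at most $2^C(|Z|/n)^{C/2}\le\delta$. So the mechanism is obliviously $(\eps,\delta)$-private.

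For the lower bound, the adversary assigns independent uniform values to all groups. It receives $I$, whose value we call $v$, and draws an independent uniform value $v'$. In hybrid $h\in\{0,\ldots,C\}$, it sends the consistent database, except that the first $h$ members of $I$ hold $v'$ in place of $v$. Let $p_h$ be the probability that the final output is $v$. In hybrid $0$ the stream does not depend on the outputs, so $p_0\ge2/3$. In hybrid $C$ the mechanism sees nothing that depends on $v$, so $p_C\le2^{-n}$. Consecutive hybrids are the two sides of a privacy game, so $p_h\le e^{\eps'}p_{h+1}+\delta'$. Hence
\[ 2/3\le e^{C\eps'}(2^{-n}+C\delta')\le2C\delta'e^{C\eps'}. \]
For large $n$ we have $3C\le\sqrt T\le1/\sqrt{\delta'}$, and so $\eps'\ge\ln(1/\delta')/(2C)$. Substituting $C=4\ln(1/\delta)/\ln n$ and using $\ln n\ge\frac89\ln T$ completes the proof.
\end{proof}

\section{Making Any Mechanism Adaptively Private}
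We now give two transformations, which show that the breaches of the previous section are essentially the worst possible. Throughout, $P_x$ denotes the output probabilities of the original mechanism $M$. Every quantity computed at step $t$ depends only on the first $t$ inputs, so both transformed mechanisms run online.

\subsection{The Halting Mechanism}
\label{sec:halting}

\begin{theorem}
\label{thm:halting}
Let $0<\beta<1$ and $B=6Te^\eps/\beta$. If $M$ is obliviously $(\eps,\delta)$-private with $0<\delta\le1/B$, then there is an adaptively $(3\ln B,\,B^2\delta)$-private mechanism that is $\beta$-faithful to $M$.
\end{theorem}

Let $q=\beta/(3T)$, so that $B=2e^\eps/q$, and let $R=\lfloor\log_B(1/\delta)\rfloor\ge1$. For a stream $u$ and a sequence $y$ of outputs, define the \emph{depth} $d(u,y)$ to be the largest $r\in\{0,\ldots,R\}$ such that
\begin{equation}
\label{eq:depth}
P_{u^{-I}}(y')\le2e^\eps\,P_{u^{-(I\cup\{i\})}}(y')\qquad\text{for all $|I|<r$, all $i\in[T]$, and all prefixes $y'$ of $y$.}
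\end{equation}
The depth is $R$ when $y$ is empty, and it does not increase as $y$ grows. It is immediate from the definition that $d(u^{-i},y)\ge d(u,y)-1$. Finally, let $\phi(0)=0$ and $\phi(r)=B^{r-R}$ for $r\in[R]$. The mechanism is Algorithm~\ref{alg:halting}.

\begin{algorithm}[ht]
\caption{The Halting Mechanism}
\label{alg:halting}
\begin{algorithmic}
\REQUIRE A mechanism $M$, and a stream $x$ arriving online.
\STATE Put each position in a set $Z$ independently with probability $q$. Let $u=x^{-Z}$.
\STATE Choose $\rho\in[R]$ with $\Pr[\rho\le r]=\phi(r)$.
\STATE Choose $\sigma\in[T]\cup\{\infty\}$ with $\Pr[\sigma=t]=q$ for each $t\in[T]$.
\FOR{$t=1$ to $T$}
\STATE Give $u_t$ to $M$, and obtain $y_t$.
\STATE If $t=\sigma$ or $d(u,y_1\cdots y_t)<\rho$, halt. Otherwise, output $y_t$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

Theorem~\ref{thm:halting} is the combination of the next two lemmas. We begin with privacy.

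\begin{lemma}
The Halting Mechanism is adaptively $(3\ln B,\,B^2\delta)$-private.
\end{lemma}
\begin{proof}
Fix a deterministic adversary and a transcript $\tau$. It consists of a sequence $y$ of $t\le T$ ordinary outputs, followed by a halt at step $t+1$ if $t<T$. Let $x=x(\tau)$ and $x'=x'(\tau)$, and let $i$ be a position outside which they agree.

Write $F_u(\tau)$ for the probability of $\tau$ given that the stream after erasures is $u$. We claim that
\begin{equation}
\label{eq:sandwich}
q\,\phi(d(u,y))\,P_u(y)\le F_u(\tau)\le\phi(d(u,y))\,P_u(y).
\end{equation}
Indeed, for $\tau$ to occur, $M$ must produce $y$ and we must have $\rho\le d(u,y)$. These conditions are sufficient if in addition $\sigma=t+1$ (for $t<T$) or $\sigma=\infty$ (for $t=T$), which happens independently with probability at least $q$.

Suppose that $d(u,y)\ge2$. Then $P_u(y)\le2e^\eps P_{u^{-i}}(y)$. Also $d(u^{-i},y)\ge d(u,y)-1\ge1$, so $\phi(d(u,y))\le B\,\phi(d(u^{-i},y))$. By~\eqref{eq:sandwich},
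\[ F_u(\tau)\le\frac{2e^\eps B}{q}F_{u^{-i}}(\tau)=B^2F_{u^{-i}}(\tau). \]
If instead $d(u,y)\le1$, then $\tau$ can only occur together with $\rho=1$. Write $\Pr_x$ for probabilities in a run of the Halting Mechanism on $x$. Averaging over $Z$ gives
\[ \Pr\nolimits_x[\tau]\le B^2\Pr\nolimits_{x^{-i}}[\tau]+\Pr\nolimits_x[\tau\text{ and }\rho=1]. \]
On the other hand, a run on $x'$ conditioned on $i\in Z$ is distributed as a run on $x^{-i}$. So $\Pr_{x'}[\tau]\ge q\Pr_{x^{-i}}[\tau]$. Since $1/q\le B$, we obtain
\[ \Pr\nolimits_x[\tau]\le B^3\Pr\nolimits_{x'}[\tau]+\Pr\nolimits_x[\tau\text{ and }\rho=1]. \]
These three terms are also probabilities in the left, right, and left privacy games. When we sum over any set of transcripts, the last term therefore contributes at most $\Pr[\rho=1]=B^{1-R}\le B^2\delta$. The argument is symmetric in the two games.
\end{proof}

\begin{lemma}
The Halting Mechanism is $\beta$-faithful to $M$.
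\end{lemma}
\begin{proof}
Fix $x$, and let $y$ be the output sequence of $M$ on $x$. Using the same coins for $M$, the Halting Mechanism outputs $y$ provided that $Z=\emptyset$, $\sigma=\infty$ and $d(x,y)=R$. Each of the first two conditions fails with probability at most $qT=\beta/3$.

For the third, fix $I$ with $|I|<R$, and $i\in[T]$. By Lemma~\ref{lem:prefix}, the inequality in~\eqref{eq:depth} fails for some prefix with probability at most $2\delta$ under $P_{x^{-I}}$. By~\eqref{eq:group}, it fails with probability at most $e^{(R-1)\eps}(R+1)\delta$ under $P_x$. There are at most $T(T+1)^{R-1}$ choices of $I$ and $i$. Using $R+1\le2^R$, we get
\[ \Pr[d(x,y)<R]\le2T(4Te^\eps)^{R-1}\delta\le\frac\beta3B^R\delta\le\frac\beta3.\qedhere \]
\end{proof}

Theorem~\ref{thm:halting} limits every attack of the kind given in Section~\ref{sec:attack}.

\begin{corollary}
\label{cor:guess}
Suppose that a problem has a $\beta_0$-accurate, obliviously $(\eps,\delta)$-private mechanism, with $\beta$, $B$ and $\delta$ as in Theorem~\ref{thm:halting}. Then it has a $(\beta_0+\beta)$-accurate mechanism against which no adaptive adversary identifies an input, chosen uniformly from $G$ candidates, with probability more than $B^3/G+B^2\delta$.
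\end{corollary}
\begin{proof}
Use the Halting Mechanism. The probability of guessing $s$ when the input is $\xi_s$ is at most $B^3$ times the probability of guessing $s$ when the input is $\xi_1$, plus $B^2\delta$. Now average over $s$.
\end{proof}

So for constant $\eps$ and $\beta$ and for $\delta=o(T^{-2})$, the number of candidates in Theorem~\ref{thm:attack} cannot be made superpolynomial. Conversely, both of our lower bounds show that the $\log T$ term in Theorem~\ref{thm:halting} is needed. By Theorem~\ref{thm:attack}, it is needed for constant $\eps$ and inverse polynomial $\delta$, even if $\delta'$ is allowed to be $1/3$. By Theorem~\ref{thm:shared}, it is needed for polynomially small $\eps$, if $\delta'\le 1/T$ is to be at most a fixed power of $\delta$.

\subsection{The Experts Mechanism}
\label{sec:experts}
A privacy parameter of $\Theta(\log T)$ offers little protection to a record with few possible values. Our second transformation achieves a small $\eps'$.

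\begin{theorem}
\label{thm:experts}
There is an absolute constant $C_0$ such that the following holds. Let $0<\eps'\le1$ and $0<\beta,\delta'\le1/2$, and let $R=\lceil\frac{32}{\eps'}\ln\frac{8T}{\beta\delta'}\rceil$. If $M$ is obliviously $(\eps,\delta)$-private with
\[ \eps\le\frac{\eps'}{C_0R^2\ln(T/\beta)}\qquad\text{and}\qquad\delta\le T^{-C_0R}, \]
then there is an adaptively $(\eps',\delta')$-private mechanism that is $\beta$-faithful to $M$.
\end{theorem}

We use the parameters
\[ q=\frac{\beta}{4T},\qquad\Lambda=\ln(2q^{-R}),\qquad\kappa=\frac{\eps'}{24\Lambda},\qquad\theta=\frac{\delta'}{16(R+1)(T+1)^{R+1}}. \]
For large enough $C_0$, the hypothesis gives $\eps\le\kappa/(4(R+1))$. Increasing $\eps$ preserves privacy, so we assume from now on that equality holds. Each of $1/\beta$, $1/\eps$ and $1/\theta$ is then $T^{O(R)}$. So for large enough $C_0$ we have
\begin{equation}
\label{eq:params}
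\eps=\frac{\kappa}{4(R+1)}\qquad\text{and}\qquad\delta\le\frac{\beta\eps\theta}{136\,(T+1)^{2R+1}}.
\end{equation}

The mechanism can no longer afford to halt because of a single bad output, so its checks look one step ahead. Call a sequence $y$ of outputs \emph{balanced} for a pair of streams $(u,u')$ if $P_u(y)$ and $P_{u'}(y)$ are positive and within a factor $e^{2\eps}$ of each other.

\begin{definition}
Let $y=y_1\cdots y_{t-1}$ be the outputs before step $t$. A pair $(u,u')$ is \emph{safe at step $t$} if $y$ is balanced for it, and the set of outputs $v$ for which $yv$ is not balanced has probability at most $\theta$ under both $P_u(\cdot\mid y)$ and $P_{u'}(\cdot\mid y)$. A stream $u$ is \emph{$r$-stable at step $t$} if for all $|I|<r$ and $i\in[T]$, the pair $(u^{-I},u^{-(I\cup\{i\})})$ is safe at each of the steps $1,\ldots,t$.
\end{definition}

Every stream is $0$-stable, and if $u$ is $r$-stable with $r\ge 1$, then $u^{-i}$ is $(r-1)$-stable. At step $t$, define
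\begin{align*}
D_t(x)&=\min\{d\ge0:\ x^{-I}\text{ is $(2R+1-d)$-stable for some $I$ with $|I|\le d$}\},\\
\cE_t(x)&=\{I\subseteq[T]:\ |I|\le R\text{ and $x^{-I}$ is $(R+1)$-stable}\}.
\end{align*}
We call the streams $x^{-I}$ with $I\in\cE_t(x)$ the \emph{experts} of $x$ at step $t$. The sets $\cE_t(x)$ shrink as $t$ grows, and $\cE_t(x)$ is nonempty whenever $D_t(x)\le R$. The mechanism is Algorithm~\ref{alg:experts}.

\begin{algorithm}[ht]
\caption{The Experts Mechanism}
\label{alg:experts}
\begin{algorithmic}
\REQUIRE A mechanism $M$, and a stream $x$ arriving online.
\STATE Draw $\rho\sim\Lap(4/\eps')$ and $\nu_1,\ldots,\nu_T\sim\Lap(8/\eps')$.
\FOR{$t=1$ to $T$}
\STATE Read $x_t$, and let $y$ be the sequence of outputs so far.
\IF{$D_t(x)+\nu_t\ge R/2+\rho$}
\STATE Halt.
\ELSIF{$\cE_t(x)$ is empty}
\STATE Output a fixed element of $\cY$.
\ELSE
\STATE Choose $I\in\cE_t(x)$ with probability proportional to $q^{|I|}P_{x^{-I}}(y)$.
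\STATE Output $y_t\sim P_{x^{-I}}(\cdot\mid y)$.
\ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

Say that the noise is \emph{small} if $\rho,\nu_1,\ldots,\nu_T$ are all less than $R/4$ in absolute value. This fails with probability at most $(T+1)e^{-\eps'R/32}\le\beta\delta'/4$. When the noise is small, the mechanism halts if $D_t(x)\ge R$, and does not halt if $D_t(x)=0$.

We next compute the probability of a transcript $\tau$ whose ordinary outputs are $y=y_1\cdots y_t$. Write $y_{\le s}=y_1\cdots y_s$, and let
\[ W_s(\cdot)=\sum_{I\in\cE_s(x)}q^{|I|}P_{x^{-I}}(\cdot),\qquad\omega_s=\sum_{I\in\cE_s(x)}q^{|I|}. \]
Note that $\omega_1\le(1+q)^T\le e^{\beta/4}\le2$. Suppose that $t\ge1$ and that $\cE_t(x)$ is nonempty. The values $D_s(x)$ are determined by $x$ and $\tau$, and the noise is independent of the sampling. So $\Pr_x[\tau]=H_x(\tau)\,\Pi_x(y)$, where $H_x(\tau)$ is the probability that the threshold test on these values stops as it does in $\tau$, and
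\begin{equation}
\label{eq:telescope}
\Pi_x(y)=\prod_{s=1}^t\frac{W_s(y_{\le s})}{W_s(y_{\le s-1})}=\frac{W_t(y)}{\omega_1}\prod_{s=1}^{t-1}\frac{W_s(y_{\le s})}{W_{s+1}(y_{\le s})}.
\end{equation}
For $t=0$ the same factorization holds with $\Pi_x(y)=1$.

The privacy proof rests on the fact that all experts of two neighboring streams nearly agree.

\begin{lemma}
\label{lem:agree}
Let $x,x'$ be neighbors, and let $y$ be the outputs before step $t$. Then $|D_t(x)-D_t(x')|\le1$. Moreover, let $u$ be an expert of $x$ at step $t$, and draw $v\sim P_u(\cdot\mid y)$. Except with probability $\delta'/(2T)$, the numbers $P_{u'}(yv)$, over all experts $u'$ of $x$ or $x'$ at step $t$, are positive and within a factor $e^{2\kappa}$ of each other.
\end{lemma}
\begin{proof}
Let $x$ and $x'$ agree outside position $i$. Suppose that $I$ witnesses $D_t(x)=d\le2R$. Then $(x')^{-(I\cup\{i\})}=(x^{-I})^{-i}$ is $(2R-d)$-stable, so $D_t(x')\le d+1$. Since $D_t$ never exceeds $2R+1$, the first claim follows by symmetry.

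Let $u=x^{-I}$, and let $u'$ be an expert obtained from $x$ or $x'$ by erasing a set $J$. From either of $u$ and $u'$, we can reach $x^{-(I\cup J\cup\{i\})}$ by erasing at most $R+1$ positions, one at a time. Both experts are $(R+1)$-stable. So there is a chain $u=u_0,u_1,\ldots,u_\ell=u'$ with $\ell\le2R+2$, in which each consecutive pair is safe at step $t$. If $yv$ is balanced for all these pairs, then $P_{u'}(yv)$ is positive and within a factor $e^{2\eps\ell}\le e^\kappa$ of $P_u(yv)$.

Consider the outputs $v$ for which $(u_{h-1},u_h)$ is the first pair on which $yv$ is not balanced. Both $y$ and $yv$ are balanced for all earlier pairs, so
\[ P_u(v\mid y)\le e^{4\eps(h-1)}P_{u_{h-1}}(v\mid y)\le e^{2\kappa}P_{u_{h-1}}(v\mid y)\le2P_{u_{h-1}}(v\mid y). \]
By safety, these outputs have total probability at most $2\theta$ under $P_u(\cdot\mid y)$. There are at most $2(T+1)^R$ choices of $u'$ and $2R+2$ choices of $h$. A union bound gives a failure probability of at most $8(R+1)(T+1)^R\theta\le\delta'/(2T)$.
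\end{proof}

\begin{lemma}
The Experts Mechanism is adaptively $(\eps',\delta')$-private.
\end{lemma}
\begin{proof}
Fix a deterministic adversary. Let $\tau$ be a transcript with ordinary outputs $y=y_1\cdots y_t$, and let $x=x(\tau)$ and $x'=x'(\tau)$. Call $\tau$ \emph{regular} if for every $s\le t$:
\begin{itemize}
\item[(a)] $D_s(x)\le R-1$, and
\item[(b)] the numbers $P_u(y_{\le s})$, over all experts $u$ of $x$ or $x'$ at step $s$, are positive and within a factor $e^{2\kappa}$ of each other.
\end{itemize}
In the left game, (a) holds whenever the noise is small. The experts of both streams at step $s$ are determined before the output of step $s$ is drawn. So by Lemma~\ref{lem:agree}, the probability that (a) holds and (b) fails at a given step is at most $\delta'/(2T)$. Thus the transcript of the left game is regular except with probability $\beta\delta'/4+\delta'/2\le\delta'$. By symmetry between the games, it remains to show that $\Pr_x[\tau]\le e^{\eps'}\Pr_{x'}[\tau]$ for every regular $\tau$.

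By Lemma~\ref{lem:agree} and Theorem~\ref{thm:svt}, we have $H_x(\tau)\le e^{\eps'/2}H_{x'}(\tau)$. This settles the case $t=0$, so let $t\ge1$. By (a), both $D_s(x)$ and $D_s(x')$ are at most $R$ for $s\le t$. Hence both streams have experts at all these steps, and~\eqref{eq:telescope} applies to both. Fix one expert $u^*$ of $x$ at step $t$. We will compare both $\Pi_x(y)$ and $\Pi_{x'}(y)$ with $P_{u^*}(y)$.

For $s<t$, split the sum $W_s(y_{\le s})$ into the experts that remain at step $s+1$ and those that are removed. By (b),
\[ \frac{W_s(y_{\le s})}{W_{s+1}(y_{\le s})}=1+c_s\left(\frac{\omega_s}{\omega_{s+1}}-1\right)\qquad\text{for some }c_s\in[e^{-2\kappa},e^{2\kappa}]. \]
For $z\ge0$, concavity of the logarithm gives
\[ e^{-2\kappa}\ln(1+z)\le\ln(1+c_sz)\le e^{2\kappa}\ln(1+z). \]
The terms $\ln(\omega_s/\omega_{s+1})$ are nonnegative, and they sum to $\ln(\omega_1/\omega_t)$. This is at most $\Lambda$, because $\omega_1\le2$ and $\omega_t\ge q^R$. Therefore
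\[ \left|\sum_{s=1}^{t-1}\ln\frac{W_s(y_{\le s})}{W_{s+1}(y_{\le s})}-\ln\frac{\omega_1}{\omega_t}\right|\le(e^{2\kappa}-1)\Lambda\le4\kappa\Lambda. \]
By (b) again, $W_t(y)$ is within a factor $e^{2\kappa}$ of $\omega_tP_{u^*}(y)$. When we substitute these estimates into~\eqref{eq:telescope}, the factors $\omega_1$ and $\omega_t$ cancel, and we find
\[ |\ln\Pi_x(y)-\ln P_{u^*}(y)|\le2\kappa+4\kappa\Lambda\le6\kappa\Lambda=\eps'/4. \]
Condition (b) covers the experts of both streams, so the same bound holds for $\Pi_{x'}(y)$, with the same $u^*$. Hence $\Pi_x(y)\le e^{\eps'/2}\Pi_{x'}(y)$, as required.
\end{proof}

So far we have not used the privacy of $M$. It enters in the last lemma, which completes the proof of Theorem~\ref{thm:experts}.

\begin{lemma}
The Experts Mechanism is $\beta$-faithful to $M$.
\end{lemma}
\begin{proof}
Fix $x$. Call a complete output sequence $y$ \emph{good} if, along $y$, the stream $x$ is $(2R+1)$-stable at step $T$. We first show that $P_x(y\text{ is not good})\le\beta/4$.

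Fix neighbors $u,u'$, and let $U$ be the event that some prefix is not balanced for them. Apply Lemma~\ref{lem:prefix} with $A=e^{2\eps}$, in both directions. Prefixes of probability zero under both streams contribute nothing, so
\[ P_u(U),\ P_{u'}(U)\le\frac{2\delta}{1-e^{-\eps}}\le\frac{4\delta}{\eps}. \]
For $w\in\{u,u'\}$, let $U_w$ be the event that some proper prefix is balanced, but a next output drawn from $P_w$ would unbalance it with probability more than $\theta$. Conditioning on the shortest such prefix shows that $\theta P_w(U_w)\le P_w(U)$. Since that prefix is balanced, we also have $P_u(U_{u'})\le e^{2\eps}P_{u'}(U_{u'})\le2P_{u'}(U_{u'})$. Outside $U\cup U_u\cup U_{u'}$, the pair is safe at every step. So under $P_u$, it is unsafe at some step with probability at most
\[ \frac{4\delta}{\eps}\left(1+\frac3\theta\right)\le\frac{16\delta}{\eps\theta}. \]
Now take $u=x^{-I}$ and $u'=x^{-(I\cup\{i\})}$ with $|I|\le2R$. We have $e^{2R\eps}\le2$ and $2R\le1/\eps$. So by~\eqref{eq:group}, the same event has probability at most $34\delta/(\eps\theta)$ under $P_x$. There are at most $(T+1)^{2R+1}$ such pairs, and by~\eqref{eq:params} these probabilities sum to at most $\beta/4$.

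Let $y$ be good. Then $D_t(x)=0$ and $\emptyset\in\cE_t(x)$ at every step. The threshold test never stops if the noise is small, so $H_x(y)\ge1-\beta/4$. In~\eqref{eq:telescope}, every factor of the last product is at least $1$, and $W_T(y)\ge P_x(y)$. So the Experts Mechanism outputs $y$ with probability at least
\[ (1-\beta/4)\,e^{-\beta/4}P_x(y)\ge(1-\beta/2)P_x(y). \]
Summing over the good sequences, the total variation distance is at most $1-(1-\beta/2)(1-\beta/4)\le\beta$.
\end{proof}

For constant $\beta$ and $\delta'\le1/T$, Theorem~\ref{thm:experts} requires $\log(1/\delta)$ to be of order $\log T\cdot\log(1/\delta')/\eps'$. Theorem~\ref{thm:shared} shows that, throughout its range of parameters, no general transformation can improve this by more than a constant factor.

\section{Discussion and Open Questions}
We have shown that accuracy on fixed streams can by itself force a mechanism to give up a record to an adaptive adversary, even when the problem has a private solution on fixed streams. For constant $\eps$ and sufficiently small inverse polynomial $\delta$, the worst case adaptive privacy loss of the best accurate mechanism is $\Theta(\log T)$. With polylogarithmically stronger oblivious parameters $\eps$ and $\log(1/\delta)$, the breach can always be prevented.

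Several questions remain. We do not know the optimal requirement on $\eps$ in Theorem~\ref{thm:experts}. We also do not know whether a record can be forced out with probability close to one when $\eps$ is constant and $\delta$ is as small as $\exp(-T^{\Omega(1)})$. Our transformations need exact output probabilities, and it would be useful to know which efficient mechanisms can be patched efficiently. Finally, both of our problems were built for the purpose of a separation, and we leave open whether a natural problem behaves in the same way.

\end{document}
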